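\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The Finest Block Diagonal Form of the Varchenko Matrices}
\author{Claude}
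\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao and Zhang \cite{GZ} proved that, among real hyperplane arrangements, only the semigeneral ones have a Varchenko matrix with a diagonal form. We find the finest block diagonal form for every real arrangement, and more generally for every complex of oriented matroids. Over the integer polynomial ring, the Varchenko matrix is congruent to a direct sum of explicit blocks, one of size $|\mu(X)|$ for each flat $X$. No block splits further. Locally at the point where all weights equal $1$, every block diagonal form is obtained by grouping these blocks. We deduce that the Varchenko matrix of a partial cube has a diagonal form if and only if the partial cube is ample.
\end{abstract}

\section{Introduction}

The determinant of the Varchenko matrix of a real hyperplane arrangement factors into binomials indexed by flats \cite{Var}. The same is true for oriented matroids \cite{HW} and for complexes of oriented matroids \cite{HKK}, while for general partial cubes it can fail \cite{HKK,HKY}. Less is known about decomposing the matrix itself. Denham and Hanlon \cite{DH} studied its Smith normal form when all weights are equal. For independent weights, Gao and Zhang \cite{GZ} showed that a diagonal form exists exactly in the semigeneral case. Olzhabayev and Zhang \cite{OZ} carried this over to pseudohyperplane arrangements, and they found a block diagonal form for degenerate arrangements of pseudolines in the plane.

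\medskip

We construct a block diagonal form with no restriction on the dimension or on the degeneracies, and we prove that it cannot be refined. The result holds for all complexes of oriented matroids. These include affine arrangements, arrangements inside a convex open set, oriented matroids and affine oriented matroids. The theorem of \cite{GZ} is the case where all blocks have size one, and in the plane our blocks are those of \cite{OZ}. We also extend the criterion for a diagonal form to all partial cubes. Section 2 contains the definitions and Section 3 the statements. Section 4 constructs the block diagonal form, and Section 5 shows that there is no finer one.

\medskip

The proof uses several known ideas. The Euler formula and the splitting of a complex along a hyperplane are due to Bandelt, Chepoi and Knauer \cite{BCK}. The projections in Section 4 are weighted forms of alternating sums that are familiar in face semigroup algebras: the Witt identities and Dynkin elements in \cite{AM}, and the identity element in \cite{MSS}. A decomposition over flats is suggested by the relation between hyperbolic stalks and vanishing cycles of perverse sheaves \cite{KS,FKS}, although no sheaves are used below. Section 5 relies on the filtration of Varchenko and Gel'fand \cite{VG,GR}, and the leading term studied there is a version of the bilinear form of \cite{SV,BV}.

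\section{Preliminaries}

Throughout, $I=\{1,\ldots,N\}$ and $R=\mathbb{Z}[x_1,\ldots,x_N]$. We write $A+a$ and $A-a$ for adding an element to a set and removing one.

\subsection{Hyperplane Arrangements and Sign Vectors}

For $F,G\in\{+,-,0\}^I$, put
$$z(F)=\{a:F_a=0\},\qquad \sep(F,G)=\{a:F_a=-G_a\neq0\}.$$
The composition $F\circ G$ has entry $F_a$ if $F_a\neq0$, and $G_a$ otherwise. We write $F\leq G$ if $F_a\in\{0,G_a\}$ for all $a$. A sign vector $Z$ \textit{eliminates} $a\in\sep(F,G)$ between $F$ and $G$ if $Z_a=0$ and $Z_b=(F\circ G)_b$ for all $b\notin\sep(F,G)$.

\begin{definition}[\cite{BCK}]
A set $\cL\subseteq\{+,-,0\}^I$ is a \textit{complex of oriented matroids} (COM) if, for all $F,G\in\cL$,

(FS) $F\circ(-G)\in\cL$;

(SE) each $a\in\sep(F,G)$ is eliminated between $F$ and $G$ by some $Z\in\cL$.

\noindent The elements of $\cL$ are its \textit{covectors}. Those with no zero entry are its \textit{topes}, and they form the set $\cT(\cL)$. We always assume that $\cT(\cL)\neq\emptyset$, that is, that there are no loops.
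\end{definition}

A COM is closed under composition, because $F\circ G=F\circ(-(F\circ(-G)))$. Its restriction to any subset of $I$ is again a COM. A COM containing the zero vector is the set of covectors of an oriented matroid.

The \textit{flats} of $\cL$ are the sets $z(F)$ with $F\in\cL$. They form a poset $L(\cL)$ under inclusion, with least element $\emptyset$. For a flat $X$, the \textit{localization} $\cL_X=\{G|_X:G\in\cL\}$ contains zero, so it is a loopless oriented matroid. Its flats are the flats of $\cL$ contained in $X$. Let $\rk X$ be its rank, and put $\rk F=\rk z(F)$. We write $\mu$ for the M\"obius function of $L(\cL)$, and $\mu(X)=\mu(\emptyset,X)$.

The main example comes from an arrangement $\cA$ of distinct affine hyperplanes $H_a=\{\alpha_a=0\}$ in $\mathbb{R}^d$. The vectors $(\operatorname{sign}\alpha_a(p))_{a\in I}$, for $p\in\mathbb{R}^d$, form a COM whose topes are the regions. Identifying a nonempty intersection $M$ with $\{a:M\subseteq H_a\}$ turns the intersection poset $L(\cA)$ into the poset of flats, and codimension into rank. The arrangement is \textit{semigeneral} if $\rk X=|X|$ for all flats $X$.

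Given a linear order on the ground set of a matroid, a \textit{broken circuit} is a circuit with its least element removed, and an \textit{nbc set} is a set containing no broken circuit. We need the following standard facts about a loopless oriented matroid on a set $X$; see \cite{BLSWZ,Bj}.

\begin{itemize}
\item[(O1)] A set $A$ is spanning if and only if no nonzero covector vanishes on $A$. If $A$ is independent, then every sign vector on $A$ is the restriction of a covector.
\item[(O2)] For each circuit $\Gamma$ there is $\gamma\in\{+,-\}^\Gamma$ such that no tope restricts to $\gamma$ or to $-\gamma$.
\item[(O3)] The number of topes is $\sum_Y|\mu(Y)|$, where $Y$ runs over the flats. For every linear order on $X$, this is also the number of nbc sets, and the number of nbc bases is $|\mu(X)|$.
\end{itemize}

A nonempty set $S\subseteq\{+,-\}^I$ is a \textit{partial cube} if any $C,D\in S$ are joined inside $S$ by a path of $|\sep(C,D)|$ edges of the cube. It is \textit{ample}, or \textit{lopsided}, if the following holds: whenever the intersection of $S$ with a subcube is invariant under the antipodal map of that subcube, it is empty or the whole subcube. This is one of several equivalent definitions \cite{Law,BCDK}. If $S$ is ample, then the sign vectors $F$ whose subcube $\{C\in\{+,-\}^I:C\geq F\}$ lies in $S$ form a COM with tope set $S$ \cite{BCK}. Its flats are the sets of directions of the subcubes contained in $S$, and all of them are independent.

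\subsection{The Varchenko Matrix}

\begin{definition}
For $S\subseteq\{+,-\}^I$, the \textit{Varchenko matrix} $V(S)$ is the $S\times S$ matrix with entries
$$V_{C,D}=\prod_{a\in\sep(C,D)}x_a.$$
For a COM we put $V(\cL)=V(\cT(\cL))$, and for an arrangement we write $V(\cA)$.
\end{definition}

Setting all $x_a=0$ gives the identity matrix. Hence $\det V(S)$ is a nonzero polynomial over every field. For arrangements it is known exactly.

\begin{theorem}[Varchenko \cite{Var}]\label{det}
Let $\beta(X)$ be the beta invariant of the matroid localized at $X$, and let $n(X)=\sum_{Y\supseteq X}|\mu(X,Y)|$, the sum running over $L(\cA)$. Then
$$\det V(\cA)=\prod_{\emptyset\neq X\in L(\cA)}\Big(1-\prod_{a\in X}x_a^2\Big)^{n(X)\beta(X)}.$$
\end{theorem}

\subsection{Block Diagonal Form}

Square matrices $\Delta,\Delta'$ over a commutative ring are \textit{equivalent}, written $\Delta\sim\Delta'$, if $P\Delta Q=\Delta'$ for invertible matrices $P,Q$ over that ring. They are \textit{congruent} if one can take $P=Q^{\mathsf T}$. A \textit{block diagonal form} of $\Delta$ is an equivalent matrix $\Delta_1\oplus\cdots\oplus\Delta_s$ whose blocks are square and of positive size. It is a \textit{diagonal form} if all blocks have size one.

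For a field $k$, let
$$\cO=k[[x_1-1,\ldots,x_N-1]],$$
with maximal ideal $\fm$. A block diagonal form over $R$ or over $k[x_1,\ldots,x_N]$ gives one over $\cO$ with the same block sizes.

\begin{lemma}\label{local}
Let $\Delta$ be a square matrix over $\cO$ with $\det\Delta\neq0$.

(a) A finitely generated $\cO$-module is a direct sum of indecomposable modules, uniquely up to order and isomorphism. Nonzero cyclic modules are indecomposable.

(b) We have $\Delta\sim\mathrm{Id}_j\oplus\Delta'$ for some $j\geq0$ and some $\Delta'$ with entries in $\fm$. The module $\coker\Delta$ determines $\Delta'$ up to equivalence, and its minimal number of generators is the size of $\Delta'$.

(c) If $\coker\Delta$ is a direct sum of two nonzero modules, then $\Delta'$ has a block diagonal form with two blocks.
\end{lemma}

\begin{proof}
Part (a) is the Krull--Schmidt theorem for complete Noetherian local rings \cite[Chapter 1]{LW}, together with Nakayama's lemma. Clearing unit entries gives $\Delta'$, which is a minimal free resolution of $\coker\Delta$. Minimal free resolutions are unique up to isomorphism \cite[Chapter 20]{Eis} and respect direct sums. The summands in (c) are torsion modules, so their resolutions are square matrices.
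\end{proof}

\section{The Main Result}

We first describe the blocks. Let $\cM$ be a loopless oriented matroid on a subset $X$ of $I$. A covector is \textit{negative} if it is nonzero and its first nonzero entry is $-$. A tope $C$ is \textit{upper} if no covector $G\leq C$ is negative. A set $A\subseteq X$ \textit{pins} a tope $C$ if every tope that agrees with $C$ on $A$ is upper.

For a central arrangement, the upper topes are the regions on which $\sum_a\varepsilon^a\alpha_a$ is positive, for small $\varepsilon>0$. The set $A$ pins $C$ if the region of the subarrangement $A$ that contains $C$ also has this property.

\begin{definition}\label{block}
The matrix $W(\cM)$ has rows and columns indexed by the upper topes, and entries
$$W_{C,D}=V_{C,D}\sum_{\substack{A\subseteq Y\\ A\text{ pins }C}}\ \prod_{a\in A}(1-x_a^2)\prod_{a\in Y\setminus A}x_a^2,\qquad\text{where }Y=X\setminus\sep(C,D).$$
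For a flat $X$ of a COM $\cL$, we put $W_X=W(\cL_X)$.
\end{definition}

If $X$ is independent, the only upper tope is $(+,\ldots,+)$, and only $X$ pins it. So $W_X$ is the $1\times1$ matrix $\prod_{a\in X}(1-x_a^2)$. In particular $W_\emptyset=(1)$.

Next take $n\geq2$ concurrent lines in the plane, numbered in angular order. For suitable signs of the $\alpha_a$, the upper topes are consecutive sectors $C_1,\ldots,C_{n-1}$, with $C_i$ between $H_i$ and $H_{i+1}$. A set pins $C_i$ exactly when it contains an index at most $i$ and an index greater than $i$. Hence
\begin{equation}\label{ranktwo}
W_{C_i,C_j}=x_{i+1}\cdots x_j\,(1-x_1^2\cdots x_i^2)(1-x_{j+1}^2\cdots x_n^2)\qquad(i\leq j).
\end{equation}
This is the ``leftover matrix'' of \cite{OZ}.

\begin{theorem}\label{main}
Let $\cL$ be a COM, for instance that of an arbitrary real affine hyperplane arrangement.

(a) The matrix $V(\cL)$ is congruent over $\mathbb{Z}[x_1,\ldots,x_N]$ to
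$$\bigoplus_{X\in L(\cL)}W_X,$$
and the block $W_X$ has size $|\mu(X)|$.

(b) Let $k$ be any field, and let $\Delta_1\oplus\cdots\oplus\Delta_s$ be a block diagonal form of $V(\cL)$ over $\cO$. Then there is a partition $L(\cL)=L_1\sqcup\cdots\sqcup L_s$ such that, over $\cO$,
$$\Delta_i\sim\bigoplus_{X\in L_i}W_X\qquad(i=1,\ldots,s).$$
\end{theorem}

In (b), equivalence over $\cO$ cannot be replaced by equivalence over $R$, even when the $\Delta_i$ form a block diagonal form over $R$; see Remark \ref{nonunique}.

\begin{corollary}\label{sizes}
The matrix $V(\cL)$ has a block diagonal form over $R$ with blocks of sizes $n_1,\ldots,n_s$ if and only if there is a partition $L(\cL)=L_1\sqcup\cdots\sqcup L_s$ with $n_i=\sum_{X\in L_i}|\mu(X)|$. The same holds over $k[x_1,\ldots,x_N]$ for every field $k$. In particular, $V(\cA)$ has a diagonal form if and only if $\cA$ is semigeneral.
\end{corollary}

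\begin{corollary}\label{q}
(a) Set all $x_a=q$ in $V(\cL)$. In the Smith normal form over $\mathbb{Q}[q]$, the number of diagonal entries in which $q-1$ has multiplicity $j$ is $\sum_{\rk X=j}|\mu(X)|$.

(b) For a flat $Y$ of a real arrangement,
$$\det W_Y=\prod_{\emptyset\neq X\subseteq Y}\Big(1-\prod_{a\in X}x_a^2\Big)^{|\mu(X,Y)|\,\beta(X)},$$
where $X$ runs over flats.
\end{corollary}

For real arrangements, Corollary \ref{q}(a) is due to Denham and Hanlon \cite{DH}. Our last statement applies to every partial cube, whether or not it comes from a COM.

\begin{theorem}\label{cubes}
For a partial cube $S$, the following are equivalent:

(i) $V(S)$ has a diagonal form over $R$;

(ii) $V(S)$ has a diagonal form over $k[x_1,\ldots,x_N]$ for some field $k$;

(iii) $S$ is ample.

\noindent If they hold, then up to signs and order the entries of every diagonal form over $R$ are the products $\prod_{a\in X}(1-x_a^2)$, one for each set $X$ of directions of a subcube contained in $S$.
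\end{theorem}

\section{Construction of the Block Diagonal Form}

This section proves Theorem \ref{main}(a). We attach an orthogonal projection to each subcomplex of $\cL$, and use these projections to reduce to smaller COMs.

\begin{definition}
A \textit{subcomplex} of $\cL$ is a nonempty subset $\cK\subseteq\cL$ that satisfies (SE) and is closed upwards: if $F\in\cK$, $G\in\cL$ and $F\leq G$, then $G\in\cK$.
\end{definition}

If $F\in\cK$ and $G\in\cL$, then $F\circ G$ and $F\circ(-G)$ lie in $\cK$. So $\cK$ is a COM, and $\cK_X=\cL_X$ for each flat $X$ of $\cK$. In particular, $\rk F$ and $W_X$ are the same in $\cK$ as in $\cL$. If $A\subseteq I$ and $\sigma\in\{+,-\}^A$, then $\{F\in\cK:F|_A=\sigma\}$ is empty or a subcomplex.

The next two lemmas are essentially in \cite{BCK}. We prove them in the form we need.

\begin{lemma}\label{up}
Let $\cJ\subseteq\cL$ be nonempty. Suppose that every covector which eliminates an index between two members of $\cJ$ lies in $\cJ$. Then
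$${\uparrow}\cJ=\{F\in\cL:F\geq F'\text{ for some }F'\in\cJ\}$$
is a subcomplex. The hypothesis holds for the set of negative covectors of an oriented matroid, and for $\{F\in\cL:F_e\neq\sigma\}$, where $e\in I$ and $\sigma\in\{+,-\}$.
\end{lemma}

\begin{proof}
Let $F\geq F'$ and $G\geq G'$ with $F',G'\in\cJ$, and let $a\in\sep(F,G)$. If one of $F',G'$ vanishes at $a$, call it $Z'$. Otherwise $a\in\sep(F',G')$, and we let $Z'$ eliminate $a$ between $F'$ and $G'$. In both cases $Z'\in\cJ$, $Z'_a=0$, and $Z'_b\in\{0,(F\circ G)_b\}$ for all $b\notin\sep(F,G)$. Now let $Z\in\cL$ eliminate $a$ between $F$ and $G$. Then $Z'\circ Z$ does so as well, and it lies in ${\uparrow}\cJ$.

Let $F,G$ be negative, and let $b$ be the first index at which one of them is nonzero. No index up to $b$ lies in $\sep(F,G)$, and $(F\circ G)_b=-$. So any elimination between $F$ and $G$ is negative. Finally, if $F_e\neq\sigma$ and $G_e\neq\sigma$, then $e\notin\sep(F,G)$ and $(F\circ G)_e\neq\sigma$.
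\end{proof}

\begin{lemma}\label{euler}
Every COM satisfies $\sum_{F\in\cL}(-1)^{\rk F}=1$.
\end{lemma}

\begin{proof}
This is clear if the ground set is empty. Otherwise fix $a\in I$, and let $\cL'$ be the restriction of $\cL$ to $I-a$. By induction, it is enough to show that the lifts of each $F'\in\cL'$ to $\cL$ contribute $(-1)^{\rk F'}$ in total.

Put $Y=z(F')$. A lift that is nonzero at $a$ has rank $\rk F'$. If no lift vanishes at $a$, then (SE) shows that the lift is unique, and we are done.

Suppose that a lift $F$ has $F_a=0$. Then $\cL'_Y$ is obtained from $\cL_{Y+a}$ by deleting $a$. If no covector of $\cL$ vanishes on $Y$ and is nonzero at $a$, then $F$ is the only lift, and $\rk F=\rk F'$ by (O1). If $G$ is such a covector, then $\rk F=\rk F'+1$ by (O1). In that case the lifts are $F$, $F\circ G$ and $F\circ(-G)$, and their total is again $(-1)^{\rk F'}$.
\end{proof}

Let $E(\cL)$ be the free $R$-module with basis $\cT(\cL)$ and symmetric bilinear form $\langle C,D\rangle=V_{C,D}$. For a subcomplex $\cK$, the module $E(\cK)$ is the span of the topes in $\cK$. We write $\perp$ for orthogonal direct sums and $\cong$ for isometries, and we regard a symmetric matrix as a free module with a form.

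For $F\in\cL$, define an endomorphism $T_F$ of $E(\cL)$ on topes by
$$T_F(C)=V_{C,G}\cdot G,\qquad\text{where }G=F\circ(-C).$$
Note that $G_a=C_a$ if and only if $F_a=C_a$. Comparing the exponents of each $x_a$ in $V_{C,G}V_{G,D}$ gives
\begin{equation}\label{TF}
\langle T_FC,D\rangle=V_{C,D}\prod_{a\,:\,C_a=D_a\neq F_a}x_a^2.
\end{equation}
The right side is symmetric in $C$ and $D$, so $T_F$ is self-adjoint.

\begin{proposition}\label{proj}
For every subcomplex $\cK$ of $\cL$, the operator
$$\Pi_\cK=\sum_{F\in\cK}(-1)^{\rk F}\,T_F$$
is a self-adjoint idempotent with image $E(\cK)$. Hence $\Pi_\cL=1$ and $E(\cL)=E(\cK)\perp\operatorname{im}(1-\Pi_\cK)$.
\end{proposition}

\begin{proof}
The operator is self-adjoint. Its image lies in $E(\cK)$ because $F\circ(-C)\geq F$. It remains to show that it fixes each tope $C$ of $\cK$.

For $A\subseteq I$, let $\nu(A)$ be the sum of $(-1)^{\rk F}$ over those $F\in\cK$ with $\{a:F_a=C_a\}=A$. The coefficient of a tope $D$ in $\Pi_\cK C$ is $V_{C,D}\,\nu(I\setminus\sep(C,D))$. For each $A$, the set $\{F\in\cK:F|_A=C|_A\}$ contains $C$, so it is a subcomplex. Lemma \ref{euler} gives $\sum_{A'\supseteq A}\nu(A')=1$ for all $A$. Therefore $\nu(I)=1$ and $\nu(A)=0$ for $A\neq I$, which means that $\Pi_\cK C=C$.
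\end{proof}

We can now split off the block of the top flat of an oriented matroid.

\begin{lemma}\label{top}
Let $\cM$ be a loopless oriented matroid on a nonempty set $X$, and let $\cM^-={\uparrow}\{\text{negative covectors}\}$. Then $\cM^-$ is a subcomplex whose flats are all the flats of $\cM$ other than $X$, and
$$E(\cM)\cong E(\cM^-)\perp W(\cM).$$
\end{lemma}

\begin{proof}
For each nonzero covector $F$, one of $F$ and $-F$ is negative, while $0\notin\cM^-$. Together with Lemma \ref{up}, this gives the first claim.

Put $\pi=1-\Pi_{\cM^-}=\Pi_\cM-\Pi_{\cM^-}$. The kernel of $\pi$ is spanned by the topes that are not upper. So the vectors $\pi C$, with $C$ upper, form a basis of $\operatorname{im}\pi$. Their Gram matrix has entries $\langle\pi C,\pi D\rangle=\langle\pi C,D\rangle$.

Let $Y=X\setminus\sep(C,D)$, and let $[\,\cdot\,]$ be $1$ if the enclosed condition holds and $0$ otherwise. The product in \eqref{TF} equals
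$$\prod_{a\in Y}\Big(x_a^2+(1-x_a^2)\,[F_a=C_a]\Big)=\sum_{A\subseteq Y}\big[F|_A=C|_A\big]\prod_{a\in A}(1-x_a^2)\prod_{a\in Y\setminus A}x_a^2.$$
By Lemma \ref{euler}, the sum of $(-1)^{\rk F}[F|_A=C|_A]$ over a subcomplex is $1$ if some member of the subcomplex agrees with $C$ on $A$, and $0$ otherwise. For $\cM$ the sum is always $1$. If $F\in\cM^-$ agrees with $C$ on $A$, then so does the tope $F\circ C\in\cM^-$. Hence for $\cM^-$ the sum is $0$ exactly when $A$ pins $C$. Subtracting, we obtain $\langle\pi C,D\rangle=W_{C,D}$.
\end{proof}

Every other COM is a union of two smaller ones.

\begin{lemma}\label{glue}
Suppose that $\cL$ has two distinct minimal covectors. Then there are proper subcomplexes $\cL',\cL''$, with union $\cL$, such that $\cL^0=\cL'\cap\cL''$ is a subcomplex and:

(a) $L(\cL)=L(\cL')\cup L(\cL'')$ and $L(\cL^0)=L(\cL')\cap L(\cL'')$;

(b) there is a submodule $K\subseteq E(\cL)$ with $E(\cL)=K\perp E(\cL'')$ and $E(\cL')=K\perp E(\cL^0)$.
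\end{lemma}

\begin{proof}
Let $F$ and $G$ be distinct minimal covectors. Since $F\not\leq G$, there is an index $e$ such that $\sigma=F_e$ is nonzero and $G_e\neq\sigma$. Put
$$\cL'=\{Z\in\cL:Z_e=\sigma\},\qquad\cL''={\uparrow}\{Z\in\cL:Z_e\neq\sigma\}.$$
These are subcomplexes with union $\cL$. We have $G\notin\cL'$, and $F\notin\cL''$ because $F$ is minimal.

(a) The first equality is clear, and so is $L(\cL^0)\subseteq L(\cL')\cap L(\cL'')$. Suppose that $X=z(F')=z(F'')$ with $F'\in\cL'$ and $F''\in\cL''$. Then $e\notin X$. If $F''_e=\sigma$, then $F''\in\cL^0$. Otherwise let $Z$ eliminate $e$ between $F'$ and $F''$. It vanishes on $X+e$, so $Z\circ F'$ lies in $\cL^0$ and has zero set $X$. This proves the reverse inclusion. The case $X=\emptyset$ shows that $\cL^0=\{Z\in\cL'':Z_e=\sigma\}$ is nonempty, hence a subcomplex.

(b) The definition of $\Pi_\cK$ gives $\Pi_{\cL'}+\Pi_{\cL''}=\Pi_\cL+\Pi_{\cL^0}$, that is,
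$$1-\Pi_{\cL''}=\Pi_{\cL'}-\Pi_{\cL^0}.$$
Let $K$ be the image of this operator. The left side shows that $E(\cL)=K\perp E(\cL'')$. In particular, $K$ is orthogonal to $E(\cL^0)$ and meets it only in $0$. The right side shows that $K\subseteq E(\cL')$. It also shows that each $v\in E(\cL')$ is the sum of $(\Pi_{\cL'}-\Pi_{\cL^0})v\in K$ and $\Pi_{\cL^0}v\in E(\cL^0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We show by induction on $|\cL|$ that $E(\cL)$ is isometric to the orthogonal sum of the $W_X$. This is the claimed congruence.

\medskip\noindent\textbf{Case (i):} $\cL$ has a unique minimal covector $F$. Put $X=z(F)$. Restriction to $X$ is a bijection from $\cL$ to $\cL_X$ that preserves the Varchenko matrix, the flats and the localizations. If $X=\emptyset$, then $V(\cL)=(1)=W_\emptyset$. Otherwise apply Lemma \ref{top} to $\cM=\cL_X$, and the induction hypothesis to $\cM^-$.

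\medskip\noindent\textbf{Case (ii):} $\cL$ has two distinct minimal covectors. Take $\cL',\cL'',\cL^0$ and $K$ from Lemma \ref{glue}. Let $W''$ be the orthogonal sum of the $W_X$ over
$$X\in L(\cL'')\setminus L(\cL^0)=L(\cL)\setminus L(\cL').$$
The induction hypothesis for $\cL''$ and for $\cL^0$ gives $E(\cL'')\cong E(\cL^0)\perp W''$. Therefore
$$E(\cL)=K\perp E(\cL'')\cong K\perp E(\cL^0)\perp W''=E(\cL')\perp W''.$$
The induction hypothesis for $\cL'$ finishes this case.

\medskip
It remains to find the size $m(X)$ of $W_X$. Apply the congruence to $\cL_X$ and compare sizes. By (O3), $\sum_{Y\subseteq X}m(Y)=\sum_{Y\subseteq X}|\mu(Y)|$ for every flat $X$. Hence $m(X)=|\mu(X)|$.
\end{proof}

\begin{remark}
Reordering the indices or reversing the signs at an index does not change the Varchenko matrix. The induction uses the order and the signs on a flat $X$ only in Case (i), when it splits off $W_X$. So these choices may be made separately for each flat. It follows that the congruence class of $V(\cL)$ depends only on the flats and on the reorientation classes of the localizations.
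\end{remark}

\section{Nonexistence of Finer Block Diagonal Forms}

We now prove Theorem \ref{main}(b) and the remaining statements of Section 3. Fix a field $k$ and a loopless oriented matroid $\cM$ of rank $r\geq1$ on a set $X$. Write $W=W(\cM)$, let $\cT$ be the set of topes, and let $\cT^+$ be the set of upper topes. By Theorem \ref{main}(a), $|\cT^+|=|\mu(X)|$. We begin by finding the leading term of $W$ at $(1,\ldots,1)$.

\begin{lemma}\label{pin}
(a) A set that pins a tope is spanning.

(b) For each basis $B$ there is $\sigma^B\in\{+,-\}^B$ such that $B$ pins a tope $C$ if and only if $C|_B=\sigma^B$.
\end{lemma}

\begin{proof}
(a) If $A$ is not spanning, then some nonzero covector $G$ vanishes on $A$, and we may take $G$ negative. For any tope $C$, the tope $G\circ C$ agrees with $C$ on $A$ and is not upper.

(b) For $b\in B$, choose a negative covector $G^b$ that vanishes on $B-b$. It is nonzero at $b$, and we put $\sigma^B_b=-G^b_b$. If $C_b\neq\sigma^B_b$ for some $b$, then $G^b\circ C$ agrees with $C$ on $B$ and is not upper. So $B$ does not pin $C$.

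Conversely, suppose that a tope restricting to $\sigma^B$ is not upper. Then there is a negative covector $G$ with $G|_B\leq\sigma^B$. Choose one with the fewest nonzero entries on $B$. Since $B$ is spanning, $G_b=\sigma^B_b$ for some $b\in B$. Let $Z$ eliminate $b$ between $G$ and $G^b$. By Lemma \ref{up}, $Z$ is negative. It vanishes at $b$ and agrees with $G$ on $B-b$, which contradicts the choice of $G$.
\end{proof}

Let $v_B\in k^\cT$ be the indicator function of $\{C:C|_B=\sigma^B\}$. It is nonzero by (O1), and it is supported on $\cT^+$. We regard it as a column vector in $k^{\cT^+}$.

\begin{lemma}\label{connected}
(a) The vectors $v_B$ span $k^{\cT^+}$.

(b) Let $B$ be a basis, let $c\in X\setminus B$, and let $\Gamma$ be the circuit in $B+c$. Then the vectors $v_{B+c-a}$, for $a\in\Gamma-c$, are linearly independent, and $v_B=\sum_{a\in\Gamma-c}\pm v_{B+c-a}$.

(c) If $k^{\cT^+}=N_1\oplus N_2$ and each $v_B$ lies in $N_1$ or in $N_2$, then $N_1=0$ or $N_2=0$.
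\end{lemma}

\begin{proof}
We first recall the nbc basis of \cite{VG,GR}. Let $h_a\in k^\cT$ be the indicator function of $C_a=+$, and put $h_A=\prod_{a\in A}h_a$. These products span $k^\cT$. Let $\cP_j$ be the span of those with $|A|\leq j$.

Take a circuit $\Gamma$, with $\gamma$ as in (O2), and let $f_a\in\{h_a,1-h_a\}$ be the indicator function of $C_a=\gamma_a$. Then $\prod_{a\in\Gamma}f_a=0$ and $\prod_{a\in\Gamma}(1-f_a)=0$. Expand the second product and use the first equation. After multiplying by $h_{A\setminus\Gamma}$, we find that for every $A\supseteq\Gamma$,
\begin{equation}\label{rel}
h_A\in\cP_{|A|-1}\qquad\text{and}\qquad\sum_{a\in\Gamma}\pm h_{A-a}\in\cP_{|A|-2}.
\end{equation}

Fix any linear order on $X$. If $A'$ contains a broken circuit, then \eqref{rel} expresses $h_{A'}$ through products over smaller sets, and over sets in which one element of $A'$ is replaced by an earlier one. So $\cP_j$ is spanned by the $h_A$ with $A$ an nbc set of size at most $j$. By (O3), the $h_A$ over all nbc sets therefore form a basis of $k^\cT$. Hence the classes of the $h_B$, for the nbc bases $B$, form a basis of $k^\cT/\cP_{r-1}$. This quotient has dimension $|\mu(X)|$.

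We have $v_B\equiv\pm h_B$ modulo $\cP_{r-1}$. So the natural map $k^{\cT^+}\to k^\cT/\cP_{r-1}$ is onto. The two spaces have equal dimension, so it is an isomorphism. Thus, for every linear order, the $v_B$ with $B$ an nbc basis form a basis of $k^{\cT^+}$. This proves (a).

The relation in (b) is \eqref{rel} for $A=B+c$. For the independence, order $X$ with $c$ first and the elements of $B$ next. A broken circuit inside $B+c$ then comes from a circuit inside $B+c$, so it equals $\Gamma-c$. Hence $B+c-a$ is an nbc basis for each $a\in\Gamma-c$.

For (c), suppose that $v_B\in N_1$, and project the relation in (b) to $N_2$. By independence, none of the vectors $v_{B+c-a}$ lies in $N_2$. So every basis obtained from $B$ by one exchange has its vector in $N_1$. Any two bases are joined by a sequence of exchanges, so all the vectors lie in $N_1$. By (a), $N_2=0$.
\end{proof}

\begin{proposition}\label{indec}
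Over $\cO$, the entries of $W$ lie in $\fm$, and $W$ has no block diagonal form with two blocks. The module $\coker W$ is indecomposable, and its minimal number of generators is $|\mu(X)|$.
\end{proposition}

\begin{proof}
Put $u_a=x_a-1$, so that $1-x_a^2=-2u_a-u_a^2$. The lowest term of this polynomial is a nonzero multiple of $u_a^\delta$, where $\delta=2$ in characteristic $2$ and $\delta=1$ otherwise. Every monomial in the $x_a$ is congruent to $1$ modulo $\fm$. By Definition \ref{block} and Lemma \ref{pin}, the entries of $W$ lie in $\fm^{\delta r}$. Up to a nonzero constant, the homogeneous part of $W$ of degree $\delta r$ is
\begin{equation}\label{lead}
\sum_{B\text{ a basis}}\Big(\prod_{a\in B}u_a^\delta\Big)\,v_Bv_B^{\mathsf T}.
\end{equation}

Suppose that $PWQ=\Delta_1\oplus\Delta_2$, with $P,Q$ invertible and both blocks of positive size. Let $P_0,Q_0$ be the reductions of $P,Q$ modulo $\fm$. The monomials in \eqref{lead} are distinct. Comparing terms of degree $\delta r$, we see that each matrix $(P_0v_B)(Q_0^{\mathsf T}v_B)^{\mathsf T}$ is block diagonal of the same shape. A block diagonal matrix of rank one has only one nonzero block. So each $P_0v_B$ lies in one of the two coordinate subspaces belonging to the blocks. The preimages of these subspaces under $P_0$ contradict Lemma \ref{connected}(c).

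Finally, $\det W$ divides $\det V(\cM)$, so it is nonzero in $\cO$. The claims about the cokernel follow from Lemma \ref{local}(b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Theorem \ref{main}(a), over $\cO$ we have
$$\bigoplus_{i=1}^s\coker\Delta_i\ \simeq\bigoplus_{\emptyset\neq X\in L(\cL)}\coker W_X.$$
The summands on the right are indecomposable by Proposition \ref{indec}. By Lemma \ref{local}(a), the nonempty flats can be distributed among sets $L_1,\ldots,L_s$ so that $\coker\Delta_i\simeq\bigoplus_{X\in L_i}\coker W_X$. Lemma \ref{local}(b) then gives
$$\Delta_i\sim\mathrm{Id}_{j_i}\oplus\bigoplus_{X\in L_i}W_X$$
for some integers $j_i\geq0$. Comparing total sizes shows that $\sum_ij_i=1$. Add the flat $\emptyset$, whose block is $(1)$, to the set $L_i$ with $j_i=1$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{sizes} and \ref{q}]
The statement on block sizes follows from the two parts of Theorem \ref{main}. An independent flat has a block of size one. In an arrangement of distinct hyperplanes all circuits have at least three elements, so a dependent flat has a block of size at least two, by Lemma \ref{connected}(b). This proves Corollary \ref{sizes}.

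Now set all $x_a=q$ and take $k=\mathbb{Q}$. By Lemma \ref{pin}, for $X\neq\emptyset$ the block $W_X$ becomes $(1-q^2)^{\rk X}$ times a polynomial matrix whose value at $q=1$ is $\sum_Bv_Bv_B^{\mathsf T}$. This value is positive definite by Lemma \ref{connected}(a). So the polynomial matrix is invertible over the localization of $\mathbb{Q}[q]$ at $(q-1)$, and Corollary \ref{q}(a) follows.

For Corollary \ref{q}(b), apply Theorem \ref{main}(a) to the arrangement of the hyperplanes indexed by $Y$. Its Varchenko determinant equals $\prod_{X\subseteq Y}\det W_X$. Comparing with Theorem \ref{det} gives the formula by induction on $Y$.
\end{proof}

For Theorem \ref{cubes} we specialize variables to pass to a small degenerate arrangement, as in \cite{GZ}. The excluded minors that appear are those of \cite{KM}.

\begin{proof}[Proof of Theorem \ref{cubes}]
Theorem \ref{main}(a) shows that (iii) implies (i), with the stated entries. Clearly (i) implies (ii).

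\medskip
Suppose that (ii) holds and that $S$ is not ample. A \textit{minor} of $S$ is a nonempty set of the form
$$S'=\{C|_A:C\in S,\ C|_J=\sigma\},\qquad A\cap J=\emptyset,\quad\sigma\in\{+,-\}^J.$$
A minor of a minor is a minor. Every minor of a partial cube is connected, because a shortest path does not change the coordinates in which its ends agree.

Since $S$ is not ample, it has a minor that is invariant under negation and is not a full cube. Project this minor to a minimal set of coordinates on which it is still not a full cube. The missing vertices then come in opposite pairs, and by minimality no two of them are adjacent. Choose two missing vertices at the least possible distance $n\geq2$. No other vertex is missing from the subcube that they span. So $S$ has a minor $S'$ that is an $n$-cube with two opposite vertices removed. Since $S'$ is connected, $n\geq3$.

Up to signs, $S'$ is the set of regions of $n$ linear hyperplanes in $\mathbb{R}^{n-1}$, any $n-1$ of which are independent. The top flat of this arrangement has $|\mu|=n-1\geq2$. Work over the power series ring in the $x_a-1$ for $a\in A$. By Theorem \ref{main}(a) and Proposition \ref{indec}, $\coker V(S')$ has an indecomposable summand that is not cyclic.

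On the other hand, put $x_a=0$ for $a\in J$ and $x_a=1$ for $a\notin A\cup J$. Then $V(S)$ becomes block diagonal, with one block for each value of $C|_J$. The block for $\sigma$ is $V(S')$ with some rows and columns repeated, so it is equivalent to $V(S')\oplus0$. By (ii), $\coker V(S')$ is therefore a summand of a direct sum of cyclic modules. This contradicts Lemma \ref{local}(a). Hence (ii) implies (iii).

\medskip
Finally, let $S$ be ample, and let $\operatorname{diag}(d_1,d_2,\ldots)$ be any diagonal form over $R$. The product of the $d_i$ is $\pm\prod_X\prod_{a\in X}(1-x_a^2)$. Hence
$$d_i=\pm\prod_a(1-x_a)^{p_{ia}}(1+x_a)^{q_{ia}},\qquad\text{with }\sum_ip_{ia}=\sum_iq_{ia}\text{ for each }a.$$
Theorem \ref{main}(b) with $k=\mathbb{Q}$ shows that the vectors $(p_{ia})_{a\in I}$ are the indicator vectors of the flats, each occurring once. With $k=\mathbb{F}_2$ it shows that $p_{ia}+q_{ia}\in\{0,2\}$. So $q_{ia}\geq p_{ia}$ for all $i$ and $a$, and the equality of the sums gives $q_{ia}=p_{ia}$.
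\end{proof}

\begin{remark}\label{nonunique}
Blocks of size greater than one need not be unique over the polynomial ring. For three concurrent lines, \eqref{ranktwo} gives
$$W=\begin{bmatrix}(1-x_1^2)(1-x_2^2x_3^2)&x_2(1-x_1^2)(1-x_3^2)\\ x_2(1-x_1^2)(1-x_3^2)&(1-x_1^2x_2^2)(1-x_3^2)\end{bmatrix}.$$
Let $W'$ be obtained by exchanging $x_1$ and $x_2$. This exchange only permutes the rows and columns of the Varchenko matrix $V$. Thus, with $\Delta=\operatorname{diag}(1,1-x_1^2,1-x_2^2,1-x_3^2)$, the matrix $V$ is congruent over $R$ to both $\Delta\oplus W$ and $\Delta\oplus W'$.

However, $W$ and $W'$ are not equivalent over $\mathbb{Q}[x_1,x_2,x_3]$. Suppose that $PW=W'Q$ with $P,Q$ invertible. Set a single variable $x_a$ equal to $\epsilon_a=\pm1$. The kernels of $W$ and $W'$ become free of rank one, with generators $w_a$ and $w'_a$, where
$$w_1=(1,0),\quad w_2=(1,-\epsilon_2),\quad w_3=(0,1),\qquad w'_1=(1,-\epsilon_1),\quad w'_2=(1,0),\quad w'_3=(0,1).$$
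So after this substitution $Qw_a=\lambda_aw'_a$, where $\lambda_a\in\mathbb{Q}^\times$ depends only on $\epsilon_a$. Now evaluate $Q$ at $(\epsilon_1,\epsilon_2,\epsilon_3)$ and apply it to $w_2=w_1-\epsilon_2w_3$. The second coordinate gives $\lambda_3=-\epsilon_1\epsilon_2\lambda_1$. This is impossible, since $\lambda_1$ and $\lambda_3$ do not depend on $\epsilon_2$.
\end{remark}

\end{document}
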